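\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\mathbf{1}}

\begin{document}

\title{\textbf{A short proof of the sharp large time behaviour in $N$-dimensional bistable equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a spreading solution of $\partial_tu=\Delta u+f(u)$ in $\RR^N$, with $f$ bistable and a compactly supported initial datum. Roquejoffre and Roussier-Michon proved that it uniformly approaches $U_*\big(|x|-c_*t+\frac{N-1}{c_*}\ln t+s^\infty(x/|x|)\big)$, where $U_*$ is the one-dimensional wave, $c_*$ its speed, and $s^\infty$ a Lipschitz function. We derive this theorem from one explicit pair of radial barriers, one reflection and the strong maximum principle. No earlier convergence, stability or Liouville theorem is used. The proof only needs $f$ to be $C^1$, and it bounds the Lipschitz constant of $s^\infty$ by the radius of the initial support.
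\end{abstract}

\section{Introduction}

\subsection{The question}

This note concerns the Cauchy problem
\begin{align}
\label{eq}
\partial_tu=\Delta u+f(u),&\qquad t>0,\ x\in\RR^N,\\
u(0,x)=u_0(x),&\qquad x\in\RR^N.\notag
\end{align}
The function $f\in C^1([0,1])$ is bistable: $f(0)=f(1)=0$ and, for some $\theta\in(0,1)$,
$$
f<0\ \hbox{on }(0,\theta),\quad f>0\ \hbox{on }(\theta,1),\quad f'(0)<0,\quad f'(1)<0,\quad\int_0^1f>0.
$$
Phase plane analysis \cite{AW,FML} provides a speed $c_*>0$ and a profile $U_*$ such that
\begin{equation}
\label{wave}
U_*''+c_*U_*'+f(U_*)=0,\quad U_*'<0,\quad U_*(-\infty)=1,\quad U_*(+\infty)=0,
\end{equation}
and such that $U_*'$ and $U_*''$ decay exponentially at $\pm\infty$. The datum $u_0$ is measurable, and we assume that, for some $R>0$,
\begin{equation}
\label{hyp}
0\leq u_0\leq\un_{B_R},\qquad u(t,\cdot)\to1\ \hbox{locally uniformly as }t\to+\infty.
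\end{equation}
Here $B_R=\{|x|<R\}$. Our purpose is to give an elementary proof of the following result.

\begin{theorem}
\label{main}
Under assumption \eqref{hyp}, there is a function $s^\infty:\Sph\to\RR$ such that $|s^\infty(\Theta)-s^\infty(\Theta')|\leq R\,|\Theta-\Theta'|$ for all $\Theta,\Theta'\in\Sph$, and
$$
\lim_{t\to+\infty}\ \sup_{x\in\RR^N}\left|u(t,x)-U_*\Big(|x|-c_*t+\frac{N-1}{c_*}\ln t+s^\infty\Big(\frac{x}{|x|}\Big)\Big)\right|=0.
$$
\end{theorem}

At $x=0$, any unit vector may be taken for $x/|x|$. The theorem is due to Roquejoffre and Roussier-Michon \cite[Theorem 1.1]{RRM}. They take $f$ smooth and $\un_{B_{R_1}}\leq u_0\leq\un_{B_{R_2}}$, with $R_1$ large enough for the solution to spread. These data satisfy \eqref{hyp} with $R=R_2$.

\subsection{Relation to earlier work}

For $N=1$, convergence to travelling waves goes back to Fife and McLeod \cite{FML}, whose sub- and super-solutions are the model for ours. In higher dimensions, Aronson and Weinberger \cite{AW} found the spreading speed and Uchiyama \cite{U} the logarithmic delay. Yagisita \cite{Y} and Roussier \cite{R} treated nearly radial data, and showed that the limiting shift may depend on the direction. The Fisher-KPP counterpart of Theorem \ref{main} is proved in \cite{RRR}.

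The proof in \cite{RRM} draws on three earlier results: the stability theorem of \cite{R} for radial solutions, a classification of the entire solutions lying between two planar waves, and the convergence theorem of \cite{FML}. Its core is a bound on the angular derivative of $u$, which is improved from $o(t)$ to $O(t^\e)$ and then to $O(1)$. It ends with nonradial barriers, built from a mollified shift and a nonlinear differential system. None of these ingredients is needed here.

We use instead two geometric ideas, both of which appear elsewhere. The first is the reflection argument of Jones \cite{J}, see also \cite{B,Ros}. It is mentioned in \cite{RRM}, but not used in the proof. Liang and Zhen use it to bound angular derivatives for the Fisher-KPP equation \cite{LZ1} and for Stefan problems \cite{LZ2}. The second is to locate the front in a given direction by enclosing it in a ball whose centre lies far away in the opposite direction. This is how the analogue of Theorem \ref{main} for Stefan problems is obtained in \cite{LZ2}. There, the comparison is made after the profile of the solution has been identified, by means of a sharp theorem for radial solutions and a classification of entire solutions.

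Our contribution is to dispense with both of these inputs. We make the comparison first, from above only, and without knowing the profile. A single sliding argument then gives the profile and the convergence of the shift together. Improving a bound by means of the strong maximum principle is itself a classical device, see for instance \cite{C,BH}.

\subsection{Strategy of the proof, plan of the paper}

Let $\omega$ be the set of large time limits of $u$, written in polar coordinates in the frame of the front. The key fact is that, if a wave lies above \emph{one} element of $\omega$ on a given ray, then it lies above \emph{all} elements of $\omega$ on that ray. Moreover, an error $\e$ in the assumption only costs a shift $O(\e)$ in the conclusion. Take the lowest wave lying above all of $\omega$ on the ray. If some element of $\omega$ differed from it, the strong maximum principle and the key fact would allow us to lower the wave further. So $\omega$ has a single element, and it is a wave on each ray.

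Section \ref{s2} contains the barriers, Section \ref{s3} the reflection, and Section \ref{s4} the argument just described. Section \ref{s5} gathers a few comments. Apart from the wave \eqref{wave}, we only use the weak and strong maximum principles and interior parabolic estimates \cite{L}. The latter say that $u$, $\partial_tu$, $\nabla u$ and $D^2u$ are bounded and uniformly H\"older continuous on $[1,+\infty)\times\RR^N$.

Throughout, $o(1)$ stands for a function of $t$ alone that tends to $0$ as $t\to+\infty$.

\section{Radial bounds and the moving frame}
\label{s2}

Set
$$
k=\frac{N-1}{c_*},\qquad m(t)=c_*t-k\ln t,\qquad\langle x\rangle=\sqrt{1+|x|^2},
$$
and, for $a\in\RR$,
$$
\Phi_a(t,x)=U_*\big(\langle x\rangle-m(t)+a\big).
$$
Note that $\Phi_a$ decreases with $a$. All the barriers that we need are in the next statement.

\begin{proposition}
\label{barrier}
There are $\delta\in(0,1/2)$ and $K>0$, depending only on $f$, with the following property. Let $a\in\RR$ and $0<\e\leq\delta$, and let $T$ be large enough, depending on $a$, $\e$, $f$ and $N$. Then every solution $\tilde u:[T,+\infty)\times\RR^N\to[0,1]$ of \eqref{eq} satisfies
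\begin{align}
\label{up}
\tilde u(T,\cdot)\leq\Phi_a(T,\cdot)+\e&\quad\Longrightarrow\quad\tilde u(t,\cdot)\leq\Phi_{a-K\e}(t,\cdot)+o(1),\\
\label{down}
\tilde u(T,\cdot)\geq\Phi_a(T,\cdot)-\e&\quad\Longrightarrow\quad\tilde u(t,\cdot)\geq\Phi_{a+K\e}(t,\cdot)-o(1).
\end{align}
\end{proposition}

\noindent{\bf Proof.}
Extend $f$ to a $C^1$ function on $\RR$, affine on each side of $[0,1]$. Choose $\delta$ so small that $f'\leq-2\delta$ within distance $3\delta$ of $0$ and of $1$. As $|U_*'|$ has a positive minimum on $\{\delta\leq U_*\leq1-\delta\}$, there is $\beta>0$ such that
\begin{equation}
\label{FM}
f'(U_*(\rho)+p)\leq\beta|U_*'(\rho)|-2\delta\qquad\hbox{for }\rho\in\RR,\ |p|\leq2\delta.
\end{equation}
Put $K=2\beta/\delta$ and
$$
q(t)=\e e^{-\delta(t-T)}+t^{-4/3},\qquad\xi(t)=\beta\int_T^tq.
$$
If $T$ is large, then for all $t\geq T$ we have
\begin{equation}
\label{qxi}
q\leq2\delta,\qquad\dot q\geq-\delta q,\qquad0\leq\xi\leq\frac{\beta\e}\delta+3\beta T^{-1/3}\leq K\e.
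\end{equation}
Write $d=\langle x\rangle$ and consider
$$
u^\pm(t,x)=U_*(\rho)\pm q(t),\qquad\rho=d-m(t)+a\mp\xi(t).
$$
We have $|\nabla d|^2=1-d^{-2}$ and $\Delta d=(N-1)d^{-1}+d^{-3}$. With the notation $N\!L[u]=\partial_tu-\Delta u-f(u)$, equation \eqref{wave} gives
$$
N\!L[u^\pm]=E\pm\big(\dot q+\beta q\,|U_*'(\rho)|\big)+f(U_*(\rho))-f(U_*(\rho)\pm q),
$$
where
$$
E=\Big(\frac kt-\frac{N-1}d-\frac1{d^3}\Big)U_*'(\rho)+\frac{U_*''(\rho)}{d^2}.
$$
By the mean value theorem, \eqref{FM} and \eqref{qxi},
\begin{equation}
\label{NL}
\pm N\!L[u^\pm]\geq\dot q+2\delta q-|E|\geq\delta t^{-4/3}-|E|.
\end{equation}

Let us check that $|E|\leq Ct^{-3/2}$ for $t\geq T$, with $C$ independent of the large number $T$. Where $|d-c_*t|\leq\sqrt t$, this follows from $d^{-2}=O(t^{-2})$ and from the choice of $k$:
$$
\frac kt-\frac{N-1}d=\frac{k(d-c_*t)}{td}=O(t^{-3/2}).
$$
Elsewhere, $|\rho|\geq\sqrt t-k\ln t-|a|-K\delta\geq\sqrt t/2$. Then $U_*'(\rho)$ and $U_*''(\rho)$ are exponentially small in $\sqrt t$, and their coefficients in $E$ are bounded because $d\geq1$.

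For $T$ large, the right-hand side of \eqref{NL} is therefore nonnegative, so $u^+$ is a super-solution and $u^-$ a sub-solution on $[T,+\infty)\times\RR^N$. Under the assumption in \eqref{up}, the comparison principle gives $\tilde u\leq u^+\leq\Phi_{a-K\e}+q$. Under the assumption in \eqref{down}, it gives $\tilde u\geq u^-\geq\Phi_{a+K\e}-q$. \hfill$\Box$

\begin{corollary}
\label{trap}
There is $b>0$ such that $\Phi_b-o(1)\leq u\leq\Phi_{-b}+o(1)$.
\end{corollary}

\noindent{\bf Proof.}
Take $a=0$ and $\e=\delta$. Fix $T$ as in Proposition \ref{barrier}, so large that $\Phi_0(T,\cdot)+\delta\geq1$ on $B_R$. Then \eqref{up} applies to $\tilde u(t,x)=u(t-T,x)$.

The function $\Phi_0(T,\cdot)-\delta$ is less than $1-\delta$, and it is negative outside a ball. By \eqref{hyp}, it lies below $u(t_0,\cdot)$ for some $t_0>0$. So \eqref{down} applies to $\tilde u(t,x)=u(t-T+t_0,x)$.

Finally, $m(t+\tau)-m(t)\to c_*\tau$ for each fixed $\tau$, so both time shifts can be absorbed in the constant $b$. \hfill$\Box$

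\medskip
We now pass to the moving frame. For $(r,\Theta)\in\RR\times\Sph$, let
$$
X=X(t,r,\Theta)=\max\big(m(t)+r,0\big)\,\Theta,\qquad v(t,r,\Theta)=u(t,X).
$$
At each time, $X$ ranges over all of $\RR^N$. In these variables, moving the centre of a radial front produces a shift that is linear in $\Theta$: for fixed $a\in\RR$ and $z\in\RR^N$,
\begin{equation}
\label{centre}
\lim_{t\to+\infty}\Phi_a(t,X+z)=U_*(r+a+z\cdot\Theta)\quad\hbox{uniformly on }\RR\times\Sph.
\end{equation}
Indeed, for $r\geq-m(t)/2$ we have $\langle X+z\rangle=m(t)+r+z\cdot\Theta+O(1/t)$, and for $r\leq-m(t)/2$ both functions are within $o(1)$ of $1$. In particular, Corollary \ref{trap} becomes
\begin{equation}
\label{trapv}
U_*(r+b)-o(1)\leq v(t,r,\Theta)\leq U_*(r-b)+o(1).
\end{equation}

\section{Control of the angular variable}
\label{s3}

The values of $u$ on two rays can be compared directly.

\begin{proposition}
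\label{reflection}
Let $L>R$ and $\ell\geq LR/(L-R)$. For all $t>0$ and $\Theta,\Theta'\in\Sph$,
$$
u\big(t,(\ell+L|\Theta-\Theta'|)\Theta\big)\leq u(t,\ell\Theta').
$$
\end{proposition}

\noindent{\bf Proof.}
We follow the reflection method of \cite{J,B}. We may assume that $h=L|\Theta-\Theta'|$ is positive. Let $x=\ell\Theta'$ and $y=(\ell+h)\Theta$, so that $|y-x|\leq h+\ell h/L$. Let $H$ be the half-space of the points closer to $y$ than to $x$. Its distance to the origin is
$$
\frac{|y|^2-|x|^2}{2|y-x|}>\frac{\ell h}{h+\ell h/L}=\frac{\ell L}{\ell+L}\geq R,
$$
so $u_0$ vanishes in a neighbourhood of $\overline H$. Let $\sigma$ be the reflection across $\partial H$. The function $u(t,\sigma(\cdot))$ is a nonnegative solution of \eqref{eq}, and it equals $u$ on $\partial H$. By the comparison principle, it lies above $u$ in $H$. Hence $u(t,y)\leq u(t,\sigma(y))=u(t,x)$. \hfill$\Box$

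\medskip
Let $\omega$ be the set of all uniform limits on $\RR\times\Sph$ of sequences $v(t_n,\cdot,\cdot)$ with $t_n\to+\infty$.

\begin{corollary}
\label{compact}
Every sequence $t_n\to+\infty$ has a subsequence along which $v(t_n,\cdot,\cdot)$ converges uniformly. Every $w\in\omega$ is continuous and satisfies, for all $r$, $\Theta$, $\Theta'$,
\begin{gather}
\label{trapw}
U_*(r+b)\leq w(r,\Theta)\leq U_*(r-b),\\
\label{cone}
w(r,\Theta)\leq w\big(r-R|\Theta-\Theta'|,\Theta'\big).
\end{gather}
\end{corollary}

\noindent{\bf Proof.}
Let $C$ bound $|\nabla u|$ for $t\geq1$, so that $v$ is $C$-Lipschitz in $r$. Fix $L>R$. As soon as $m(t)+r\geq LR/(L-R)$, Proposition \ref{reflection} reads
\begin{equation}
\label{conev}
v\big(t,r+L|\Theta-\Theta'|,\Theta\big)\leq v(t,r,\Theta'),
\end{equation}
whence $v(t,r,\Theta)-v(t,r,\Theta')\leq CL|\Theta-\Theta'|$. By Ascoli's theorem, a subsequence of $v(t_n,\cdot,\cdot)$ converges locally uniformly. The convergence is uniform, since \eqref{trapv} takes care of large $|r|$. Passing to the limit in \eqref{trapv} gives \eqref{trapw}. Passing to the limit in \eqref{conev}, and then letting $L$ decrease to $R$, gives \eqref{cone}. \hfill$\Box$

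\section{Convergence}
\label{s4}

Here is the key fact announced in the introduction. We keep the constants $\delta$ and $K$ of Proposition \ref{barrier}, and set $K_1=2K+1$.

\begin{proposition}
\label{ray}
Let $\Theta_0\in\Sph$, $a\in\RR$ and $0<\e\leq\delta/2$. Assume that some $w\in\omega$ satisfies
$$
w(r,\Theta_0)\leq U_*(r+a)+\e\qquad\hbox{for all }r\in\RR.
$$
Then every $\tilde w\in\omega$ satisfies
$$
\tilde w(r,\Theta_0)\leq U_*(r+a-K_1\e)\qquad\hbox{for all }r\in\RR.
$$
\end{proposition}

We first deduce the theorem from it.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Fix $\Theta_0\in\Sph$, and consider the set of all $a\in\RR$ such that
$$
\tilde w(r,\Theta_0)\leq U_*(r+a)\qquad\hbox{for all }\tilde w\in\omega,\ r\in\RR.
$$
This set is closed. Since $\omega$ is nonempty, \eqref{trapw} shows that it contains $-b$ and is bounded above by $b$. Let $s=s^\infty(\Theta_0)$ be its largest element. Given $w=\lim v(t_n,\cdot,\cdot)\in\omega$, we claim that
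\begin{equation}
\label{claim}
w(r,\Theta_0)=U_*(r+s)\qquad\hbox{for all }r\in\RR.
\end{equation}

\smallskip
\noindent{\it Step 1: if \eqref{claim} fails, then $w(r,\Theta_0)<U_*(r+s)$ for all $r$.}
By parabolic estimates, a subsequence of $u(t_n+t,m(t_n)\Theta_0+y)$ converges locally uniformly to a solution $u_\infty(t,y)$ of \eqref{eq} on $\RR\times\RR^N$. Note that $u_\infty(0,r\Theta_0)=w(r,\Theta_0)$. For fixed $(t,y)$ and large $n$, we may write
$$
u(t_n+t,m(t_n)\Theta_0+y)=v(t_n+t,r_n,\Theta_n),
$$
where
$$
r_n=|m(t_n)\Theta_0+y|-m(t_n+t)\to y\cdot\Theta_0-c_*t,\qquad\Theta_n\to\Theta_0.
$$
Along a further subsequence, $v(t_n+t,\cdot,\cdot)$ converges uniformly to some $\tilde w\in\omega$. By the definition of $s$,
$$
u_\infty(t,y)=\tilde w(y\cdot\Theta_0-c_*t,\Theta_0)\leq U_*(y\cdot\Theta_0-c_*t+s).
$$
Thus $u_\infty$ lies below a planar wave, which also solves \eqref{eq}, on the whole of $\RR\times\RR^N$. By the strong maximum principle, at $t=0$ the two are either equal everywhere or strictly ordered everywhere. It remains to take $y=r\Theta_0$.

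\smallskip
\noindent{\it Step 2: strict inequality is impossible.}
Suppose that $w(r,\Theta_0)<U_*(r+s)$ for all $r$. Choose $M>0$ such that $|U_*'|\leq1/(2K_1)$ outside $(-M,M)$. For $\e>0$ small enough, we have
$$
w(r,\Theta_0)\leq U_*(r+s+2K_1\e)+\e\qquad\hbox{for all }r\in\RR.
$$
On the compact interval $|r+s|\leq M+1$, this follows from the strict inequality and continuity. Outside this interval, the choice of $M$ gives $U_*(r+s)\leq U_*(r+s+2K_1\e)+\e$ as soon as $2K_1\e\leq1$.

Proposition \ref{ray} now yields $\tilde w(r,\Theta_0)\leq U_*(r+s+K_1\e)$ for all $\tilde w\in\omega$ and $r\in\RR$. This contradicts the maximality of $s$, and \eqref{claim} is proved.

\smallskip
\noindent{\it Step 3: conclusion.}
As $\Theta_0$ and $w$ were arbitrary, the only element of $\omega$ is $U_*(r+s^\infty(\Theta))$. By Corollary \ref{compact}, $v(t,\cdot,\cdot)$ converges to it as $t\to+\infty$, uniformly on $\RR\times\Sph$. With $r=|x|-m(t)$ and $\Theta=x/|x|$, this is the limit stated in the theorem. Finally, since $U_*$ is strictly decreasing, \eqref{cone} reads
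$$
s^\infty(\Theta)\geq s^\infty(\Theta')-R|\Theta-\Theta'|.
$$
Exchanging $\Theta$ and $\Theta'$ gives the Lipschitz bound. \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{ray}.}
Let $z=\dfrac{R^2}{2\e}\Theta_0$ and $a'=a-\e-z\cdot\Theta_0$. For $\Theta\in\Sph$ we have $|\Theta-\Theta_0|^2=2\Theta_0\cdot(\Theta_0-\Theta)$, so that
$$
R|\Theta-\Theta_0|\leq\e+\frac{R^2}{4\e}|\Theta-\Theta_0|^2=\e+z\cdot(\Theta_0-\Theta).
$$
Together with \eqref{cone}, this extends the bound on one ray to all of $\RR\times\Sph$:
$$
w(r,\Theta)\leq U_*\big(r+a-R|\Theta-\Theta_0|\big)+\e\leq U_*(r+a'+z\cdot\Theta)+\e.
$$
Since $w\in\omega$, it follows from \eqref{centre} that there are arbitrarily large times $T$ at which
$$
u(T,x)\leq\Phi_{a'}(T,x+z)+2\e\qquad\hbox{for all }x\in\RR^N.
$$
Neither $a'$ nor $z$ depends on $T$. We may thus apply \eqref{up} to $\tilde u(t,x)=u(t,x-z)$, with $a'$ and $2\e$ in place of $a$ and $\e$. We obtain
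$$
u(t,x)\leq\Phi_{a'-2K\e}(t,x+z)+o(1).
$$
By \eqref{centre} again, every $\tilde w\in\omega$ satisfies $\tilde w(r,\Theta)\leq U_*(r+a'-2K\e+z\cdot\Theta)$. At $\Theta=\Theta_0$, the right-hand side is $U_*(r+a-K_1\e)$. \hfill$\Box$

\section{Final remarks}
\label{s5}

That large data spread is a result of \cite{AW}, but it need not be imported. With $T$ as in the proof of Corollary \ref{trap}, but chosen only as large as Proposition \ref{barrier} requires, we have $\Phi_0(T,\cdot)-\delta\leq\un_{B_{R_1}}$ for some $R_1$ depending only on $f$ and $N$. By \eqref{down}, every solution with $\un_{B_{R_1}}\leq u_0\leq1$ tends to $1$ locally uniformly.

The Lipschitz constant $R$ cannot be replaced by $\kappa R$ with a fixed $\kappa<1$. Indeed, if $u_0$ is the indicator of the ball of centre $z$ and radius $R_1$, then $u$ is radial about $z$, and $s^\infty(\Theta)+z\cdot\Theta$ is constant. The Lipschitz constant of $s^\infty$ is then $|z|$, while $R=|z|+R_1$ and $|z|$ is arbitrary.

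The sign of $f$ inside $(0,1)$ was used only to produce the wave. The proof therefore applies to every $f\in C^1([0,1])$ that vanishes with negative derivative at $0$ and $1$, and for which \eqref{wave} has a solution with $c_*>0$. On the other hand, it relies on compactness and gives no rate of convergence. Nor does it cover ignition nonlinearities, for which \eqref{FM} fails. Both questions are raised in \cite{RRM}.

\end{document}
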